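# Absence of Unbound States in Sufficiently Deep Quasiperiodic Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasiperiodic lattices with the near-infinitely deep potential $V\sec^2$ support unbound states, and it has been argued that deepening the wells cannot remove them. We deepen the wells by raising the order of their poles, from $\sec^2$ to $\sec^{2m}$, and reach the opposite conclusion. For every frequency of bounded type, including the golden-mean modulation, and every $m$ above a threshold independent of $V$, we prove that the Lyapunov exponent is positive at all energies and all $V\neq0$. We determine it up to constant factors throughout the former unbound window. For every $m\ge2$ and generic parameters, we show that no energy window contains only unbound states. In the deep wells, gain and loss restore unbound states beyond a strength of order $|V|^{1/(2m-1)}$ and free all states beyond a strength of order $|V|^{1/(2m+1)}$. A mixed phase lies between these thresholds.

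## I. Introduction

High barriers tend to confine a quantum particle. On a one-dimensional lattice, a potential that is unbounded in both directions has no absolutely continuous spectrum [1], and the tangent potential of the Maryland model has a positive Lyapunov exponent (LE) at every coupling [2]. Unboundedness alone does not force a positive LE, however. Several solvable models with poles in the potential or zeros in the hopping have a window of critical states with vanishing LE [3–5].

Liu and Xia found such a window for the potential $V\sec^2(2\pi\alpha_0n)$, with $\alpha_0=(\sqrt5-1)/2$, and called its states unbound [6]. Cheng, Liu and Gao then asked whether deeper wells destroy them [7]. They studied $V(1+\sin^2)/\cos^2$, obtained a shifted window from Avila's global theory [8], and concluded that unbound states survive deepening. With gain and loss they observed bound and unbound states in the same range of real energies.

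Two issues remain. First, the potential of Ref. [7] equals $2V\sec^2-V$. It is the Liu–Xia potential with doubled coupling and shifted energy, so wells that diverge faster have not been tested. Second, the LE was calculated there at infinite imaginary phase, which in general gives only Herman's lower bound [9]. Limitations of this procedure have been reported in other lattices [10,11]. In particular, Osborne, Samajdar and Houck pointed out that kinks at finite imaginary phase can control the LE when the hopping has zeros [11].

Here we study the potentials $V\sec^{2m}$. The calculation at infinite imaginary phase predicts the same unbound window for all $m$. We prove that for large $m$ the window contains no unbound state, however small $V$ is. We also obtain the localization length and the non-Hermitian phase diagram.

Like Sorets and Spencer [12], we work on a suitably chosen line of complex phases. Their argument needs large coupling. Ours uses the order of the pole as the large parameter and applies at arbitrarily weak coupling.

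As in the analytical part of Ref. [7], we call a spectral energy *unbound* if its LE is zero and *bound* if its LE is positive. All results concern this criterion, and we do not address completeness of eigenfunctions.

Section II proves the absence of unbound states for large $m$. Section III treats every $m\ge2$, Sec. IV adds gain and loss, and Sec. V summarizes.

## II. The higher-order potential model

With unit hopping and the pole moved to the origin, the model is

$$
(H\phi)_n=\phi_{n+1}+\phi_{n-1}+v(\theta+n\alpha+ih)\,\phi_n,\qquad v(z)=\frac{V}{\sin^{2m}\pi z}. \tag{1}
$$

Here $V\ne0$ is real, $\alpha\in(0,1)$ is irrational, and $h\ge0$ measures gain and loss. References [6,7] correspond to $m=1$ and $\alpha=2\alpha_0-1=\sqrt5-2$, whose partial quotients all equal 4.

The transfer matrices and the LE are

$$
T(z)=\begin{pmatrix}E-v(z)&-1\\1&0\end{pmatrix},\qquad T_n(z)=T(z+(n-1)\alpha)\cdots T(z),
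$$

$$
\gamma(E,h)=\lim_{n\to\infty}\frac1n\int_0^1\ln\|T_n(x+ih)\|\,dx .
$$

The LE of the free lattice is $G(E)=\max_\pm\ln|(E\pm\sqrt{E^2-4})/2|$. It vanishes exactly on the window $[-2,2]$.

By Avila's theory [8], $\gamma(E,\cdot)$ is convex and piecewise linear on $h>0$, with slopes in $2\pi\mathbb Z$. It tends to $G(E)$ as $h\to\infty$, so it is nonincreasing.

The entire matrix function $\sin^{2m}(\pi z)T(z)$ has exponent $\gamma+2\pi m|h|-2m\ln2$. This exponent is convex on the whole $h$ axis, and it is even because $v$ is even. Hence $\gamma$ is continuous at $h=0$, and for all complex $E$ and $h>0$,

$$
\gamma(E,0)\ge\gamma(E,h)\ge G(E),\qquad \partial_h\gamma\in\{0,-2\pi,\dots,-2\pi m\}. \tag{2}
$$

Unbound energies can therefore occur only in the window. There we write $E=2\cos\rho$ with $0\le\rho\le\pi$, and set $U_\ell=\sin\ell\rho/\sin\rho$, defined by continuity at the edges. Let $p_\nu/q_\nu$ be the convergents of $\alpha$, with $q_{-1}=0$ and $q_0=1$. Define

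$$
\sigma_\nu=\max\{|U_{q_\nu}|,|U_{q_{\nu-1}}|\},\qquad
\xi(E)=\min\{q_\nu:\ \nu\ge0,\ |V|\sigma_\nu q_\nu^{2m}\ge1\}. \tag{3}
$$

**Theorem 1.** *For every $A\ge1$ there are constants $m_0,c,C>0$ with the following property. If the partial quotients of $\alpha$ are at most $A$, $m\ge m_0$, and $0<|V|\le4$, then*

$$
\frac{c\,m}{\xi(E)}\le\gamma(E,0)\le\frac{C\,m}{\xi(E)}\qquad\text{for all }E\in[-2,2], \tag{4}
$$

*and*

$$
|V|^{-1/(2m+1)}\le\xi(E)\le C|V|^{-1/(2m-1)}. \tag{5}
$$

*For such $\alpha$ and $m$, the Hermitian LE is positive at every energy and every $V\ne0$.*

The last statement follows from Eqs. (2), (4) and (5) when $|V|\le4$. When $|V|>4$, one has $|E-v(x)|\ge|V|-2>2$ throughout the window, and positivity is immediate.

The window does contain states. It meets the spectrum whenever $|V|<2$. As $V\to0$ the density of states tends to that of the free lattice, so the fraction of states in the window tends to one.

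The proof has five steps. Constants denoted by $c$ and $C$ depend only on $A$, and $\|x\|$ is the distance from $x$ to the nearest integer. We assume $m\ge4$ throughout.

**Step 1: the length scale.** Let $\ell\ge1$, and let $P$ be the integer nearest to $\ell\alpha$. Expand $(\ell,P)$ in the basis $(q_\nu,p_\nu)$, $(q_{\nu-1},p_{\nu-1})$ of $\mathbb Z^2$. Both coefficients have modulus at most $q_\nu\|\ell\alpha\|+\ell/q_\nu$. Since $|U_{a\pm b}|\le|U_a|+|U_b|$, we obtain

$$
|U_\ell|\le2\sigma_\nu\left(q_\nu\|\ell\alpha\|+\ell/q_\nu\right). \tag{6}
$$

Taking $\ell=1$, and using also $|U_\ell|\le\ell$ and the recursion for $q_\nu$, gives

$$
\frac1{3q_\nu}\le\sigma_\nu\le q_\nu,\qquad \frac1{A+1}\le\frac{\sigma_{\nu+1}}{\sigma_\nu}\le A+1 . \tag{7}
$$

Together with $q_{\nu+1}\le(A+1)q_\nu$, this proves Eq. (5).

Now fix the first $\nu$ for which $\lambda:=|V|\sigma_\nu q_\nu^{2m}\ge100^{2m}$, and write $q=q_\nu$ and $\sigma=\sigma_\nu$. Since $|V|\le4$, Eq. (7) gives

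$$
q\ge50,\qquad 100^{2m}\le\lambda\le(A+1)^{2m+1}100^{2m}. \tag{8}
$$

Because $q_{\nu+2}\ge2q_\nu$, raising the index by two multiplies $\sigma_\nu q_\nu^{2m}$ by at least $4^m/(A+1)^2$. This exceeds $2^m$ for large $m$. Hence

$$
\xi(E)\le q\le C\xi(E). \tag{9}
$$

**Step 2: the multiple-scattering expansion.** Put $d_k=q\|k\alpha\|$. Bounded type gives $\|k\alpha\|\ge c/|k|$ for $k\neq0$, so the points $k\alpha$ with $0\le k\le7q$ are $c/q$-separated on the circle. Thus each unit interval contains $d_k$ for at most $C$ of these indices.

Call a length $\ell$ *admissible* if $2q<\ell\le7q$ and $d_\ell\le4$. There are at most $C$ admissible lengths.

Let $D_\ell(z)$ be the value at site $\ell$ of the solution with $\phi_0=0$, $\phi_1=1$ and potential $v(z+k\alpha)$. Iterating the identity $\phi_\ell=U_\ell-\sum_{0<k<\ell}U_{\ell-k}v(z+k\alpha)\phi_k$ gives

$$
D_\ell=\sum_St_S,\qquad
t_S(z)=(-1)^s\,U_{k_1}U_{k_2-k_1}\cdots U_{\ell-k_s}\prod_{k\in S}v(z+k\alpha). \tag{10}
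$$

The sum runs over the subsets $S=\{k_1<\dots<k_s\}$ of $\{1,\dots,\ell-1\}$, with $t_\emptyset=U_\ell$. Let

$$
M_\ell(z)=\max_S|t_S(z)|
$$

be the size of the largest term. We estimate these quantities for admissible $\ell$ on the rectangle

$$
\Omega=\{z:\ |\mathrm{Re}\,z|\le3/q,\ \ 1/(2q)\le\mathrm{Im}\,z\le3/q\}.
$$

The identity $|\sin\pi(x+iy)|^2=\sin^2\pi x+\sinh^2\pi y$ gives, on $\Omega$,

$$
\tfrac14(1+d_k)\le q\,|\sin\pi(z+k\alpha)|\le\pi(3+d_k)+10. \tag{11}
$$

The right side is less than 25 when $d_k\le1$. By Eq. (8),

$$
\sigma|v(z+k\alpha)|\ge16^m\qquad\text{if }d_k\le1. \tag{12}
$$

Choose $Q\in\{q_\nu,q_{\nu-1}\}$ with $|U_Q|=\sigma$. Then $d_Q<1$. If $|U_\ell|<\sigma/2$, subadditivity gives $|U_{\ell-Q}|>\sigma/2$, and Eq. (12) gives $|t_{\{Q\}}|\ge\sigma/2$. Otherwise $|t_\emptyset|\ge\sigma/2$. In both cases,

$$
M_\ell\ge\sigma/2\quad\text{on }\Omega. \tag{13}
$$

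This bound holds at every energy in the window, including those at which some free propagators $U_k$ vanish.

**Step 3: only boundedly many sites matter.** For $0\le k<k'\le7q$, Eq. (6) gives $|U_{k'-k}|\le14\sigma(1+d_k)(1+d_{k'})$. Therefore

$$
|t_S|\le70\sigma\prod_{k\in S}w_k,\qquad w_k=14\sigma|v(z+k\alpha)|(1+d_k)^2 .
$$

By Eqs. (8) and (11), $w_k\le[R_0/(1+d_k)]^m$ for some $R_0=R_0(A)$. Separation gives $\sum_k(1+d_k)^{-2}\le C$. Using $1+w\le(1+w^{2/m})^{m/2}$, we find

$$
\prod_k(1+w_k)\le e^{Cm},\qquad |D_\ell|\le70\sigma e^{Cm}. \tag{14}
$$

The terms containing a site with $d_k>R$ have total modulus at most

$$
70\sigma e^{Cm}\sum_{d_k>R}w_k\le C\sigma e^{Cm}(R_0/R)^{m-2}.
$$

Fix $R=R(A)$ so that this is at most $\sigma/8$ for all $m\ge4$. By Eq. (13), these terms together contribute at most $M_\ell/4$.

We call the remaining terms *principal*. They involve at most $K=K(A)$ sites, so there are at most $2^K$ of them, and $M_\ell$ is always attained by one of them. A nonzero principal term satisfies

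$$
|t_S'/t_S|\le2\pi mK\coth(\pi/2q)\le Cmq .
$$

Consequently, for $z,z'\in\Omega$,

$$
|D_\ell|\le CM_\ell,\qquad |\ln M_\ell(z)-\ln M_\ell(z')|\le Cmq|z-z'|. \tag{15}
$$

**Step 4: high powers cannot cancel everywhere.** We claim that, for $m\ge m_0(A)$, there is a height $y\in[1/q,2/q]$ such that

$$
|D_\ell(x+iy)|\ge2^{-m}M_\ell(x+iy)\qquad\text{for all }|x|\le2/q\text{ and all admissible }\ell. \tag{16}
$$

We first show that a single term dominates on most of $\Omega$. Put $\zeta=qz$ and $\tau=1/q$. Let $s_\tau(\zeta)=\sin(\pi\tau\zeta)/(\pi\tau)$, with $s_0(\zeta)=\zeta$. Any two distinct nonzero principal terms satisfy

$$
\ln|t_S/t_{S'}|=2m\,[\Phi(\zeta)-b],\qquad
\Phi(\zeta)=\sum_k\epsilon_k\ln|s_\tau(\zeta-\zeta_k)|,
$$

where $b$ is a real constant. The sum has at most $K$ terms, and the coefficients $\epsilon_k\in\{0,\pm1\}$ are not all zero. The points $\zeta_k\in[-R,R]$ represent $-qk\alpha$ modulo $q$, and they satisfy $|s_\tau(\zeta_k-\zeta_{k'})|\ge c$ for $k\neq k'$.

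If we allow all $\tau\in[0,1/50]$, these parameters range over a compact set. On the fixed rectangle $q\Omega$, the function $\Phi$ depends continuously on them. Each $\Phi$ is harmonic in the upper half-plane. It is nonconstant, because it diverges at any $\zeta_k$ with $\epsilon_k\ne0$.

It follows that the area of $\{\zeta\in q\Omega:|\Phi(\zeta)-b|\le\eta\}$ tends to zero with $\eta$, uniformly in $b$ and in the parameters. Otherwise a convergent subsequence would produce a nonconstant harmonic function with a level set of positive area.

Take $\eta=(K+1)\ln2/(2m)$ and remove these sets for the at most $4^K$ pairs of terms. At every remaining point, the largest principal term exceeds each of the others by a factor $2^{K+1}$. The others then contribute at most $M_\ell/2$, and Step 3 gives $|D_\ell|\ge M_\ell/4$. Thus, for any $\delta>0$ and all $m\ge m_1(A,\delta)$, every disk of radius $\delta/q$ in $\Omega$ contains a point $z_*$ with

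$$
|D_\ell(z_*)|\ge M_\ell(z_*)/4. \tag{17}
$$

We now use Cartan's estimate [13]. Let $f$ be holomorphic on $|z|\le2er$, with $f(0)=1$ and $|f|\le B$, and let $0<\kappa<1$. Then

$$
\ln|f|\ge-\left[2+\ln\frac{3e}{2\kappa}\right]\ln B
$$

on $|z|\le r$, outside disks whose radii sum to at most $4\kappa r$.

Cover the rectangle $|x|\le2/q$, $1/q\le y\le2/q$ by $C\delta^{-2}$ disks of radius $\delta/q$ centered in it. In each disk choose a point $z_*$ satisfying Eq. (17). Apply Cartan's estimate to $f(z)=D_\ell(z_*+z)/D_\ell(z_*)$, with $r=2\delta/q$ and $\kappa=\delta^2$. For small $\delta$ all the disks involved lie in $\Omega$, and Eq. (15) gives $\ln B\le C(1+m\delta)$. Hence

$$
\ln|D_\ell|\ge\ln M_\ell-C(1+m\delta)\ln(1/\delta)
$$

on the covered rectangle, outside exceptional disks. Summed over the cover and over admissible $\ell$, their radii total at most $C\delta/q$.

Fix $\delta=\delta(A)$ so small that some horizontal line through the rectangle misses all exceptional disks, and that $C\delta\ln(1/\delta)\le\frac12\ln2$. Taking $m$ large then proves Eq. (16).

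**Step 5: exact decimation.** Fix this height $y$ and any real $\theta$. Since $|\alpha-p_\nu/q|<q^{-2}$, any $q$ consecutive integers include an $n$ with $\|\theta+n\alpha\|\le2/q$. Choose such a site $n_j$ in $[3jq,3jq+q)$ for each $j\ge0$. Both $n_{j+1}-n_j$ and $n_{j+2}-n_j$ are admissible.

Write $D(a,b)=D_{b-a}(\theta+a\alpha+iy)$, and define $M(a,b)$ in the same way. Let $a<b<b'$ be three consecutive chosen sites. Joining the largest terms on $(a,b)$ and $(b,b')$ through the site $b$ produces one of the terms on $(a,b')$. Therefore

$$
M(a,b')\ge M(a,b)\,|v(\theta+b\alpha+iy)|\,M(b,b')\ge\tfrac12\,16^m\max\{M(a,b),M(b,b')\},
$$

where the second inequality uses Eqs. (12) and (13). For large $m$, Eqs. (15) and (16) now give

$$
|D(a,b')|\ge(4^m+1)\max\{|D(a,b)|,|D(b,b')|\}. \tag{18}
$$

Every solution of the eigenvalue equation obeys

$$
D(a,b)\,\phi_{b'}=D(a,b')\,\phi_b-D(b,b')\,\phi_a . \tag{19}
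$$

To check this, substitute the solution vanishing at $a$ and the solution vanishing at $b$. They are independent because $D(a,b)\ne0$ by Eq. (16).

Take a nonzero solution with $\phi_{n_0}=0$. Induction using Eqs. (18) and (19) gives

$$
4^m\le|\phi_{n_{j+1}}/\phi_{n_j}|\le e^{Cm}\qquad(j\ge1).
$$

The upper bound uses Eq. (14) and $|D(a,b)|\ge2^{-m-1}\sigma$.

By Oseledets' theorem, for almost every $\theta$ an exponentially growing solution has growth rate $\gamma(E,y)$. Since $n_j/j\to3q$,

$$
\frac{m\ln4}{3q}\le\gamma(E,y)\le\frac{Cm}{q}.
$$

Equation (2) gives $0\le\gamma(E,0)-\gamma(E,y)\le4\pi m/q$. With Eq. (9), this proves Eq. (4). ∎

Theorem 1 gives the weak-coupling localization length $1/\gamma$ up to constant factors, which we denote by $\asymp$. Three cases are explicit.

| Energy | $\sigma_\nu$ | $\gamma(E,0)$ |
|---|---|---|
| $E=\pm2$ | $q_\nu$ | $\asymp\lvert V\rvert^{1/(2m+1)}$ |
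| $E=0$ | $1$ | $\asymp\lvert V\rvert^{1/(2m)}$ |
| $E=\pm2\cos\pi\alpha$ | $\asymp1/q_\nu$ | $\asymp\lvert V\rvert^{1/(2m-1)}$ |

Both exponents in Eq. (5) are therefore optimal. For Lebesgue-almost every $E$ in the window, the Borel–Cantelli lemma gives $\nu^{-2}\le\sigma_\nu\le1/\sin\rho$ for large $\nu$. The middle law then holds up to logarithmic factors.

Bounded type is needed only for uniformity as $V\to0$. If $V\neq0$ is fixed and $m$ is large, then $q$ is at most the first denominator exceeding 200, and the proof uses only finitely many partial quotients. Hence, *for every irrational $\alpha$ and every $V\ne0$, sufficiently deep wells have no unbound states.*

## III. The unbound window at intermediate depth

For $m=1$, every spectral energy in the window is unbound [6]. For generic parameters, this already fails at $m=2$.

**Theorem 2.** *Let $m\ge2$, let $h=0$, and let $V$ be transcendental. For a dense $G_\delta$ set of frequencies $\alpha$, every open energy interval that meets the spectrum contains a bound energy.*

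Let $N_\alpha$ be the phase-averaged density of states, defined also for rational $\alpha$, and let $\Sigma_\alpha$ be its support. The measure $N_\alpha$ is weakly continuous in $\alpha$. For irrational $\alpha$, the set $\Sigma_\alpha$ is the spectrum.

**Step 1: rational frequencies.** At a reduced frequency $p/q$, the trace $\Delta(E,z)=\mathrm{tr}\,T_q(z)$ is even and $1/q$-periodic in $z$. It is bounded at $\pm i\infty$, and its only poles lie on $\mathbb Z/q$ and have order at most $2m$. This gives a formula of Chambers' type [14]:

$$
\Delta(E,z)=2\cos q\rho+\sum_{k=1}^m\frac{g_k(E)}{\sin^{2k}\pi qz},\qquad g_m(E)=-Vq^{2m}D_q(0). \tag{20}
$$

The zeros $E_j$ of $g_m$ are the eigenvalues of the open chain with potential $v(kp/q)$, $0<k<q$, so they are real and simple. The phases $kp/q$ are equally spaced. Hence the distribution of the $E_j$ converges weakly to $N_\alpha$ whenever $p/q\to\alpha$ and $q\to\infty$.

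We claim that $g_1(E_j),\dots,g_{m-1}(E_j)$ do not all vanish. Each $g_k$ is a polynomial in $(E,V)$ with algebraic coefficients. If they all vanished at a transcendental $V$, they would vanish along the whole analytic branch $E_j(V)$, and $\Delta(E_j(V),z)$ would be independent of $z$. But as $V\to+\infty$, the ratio $E_j/V$ tends to some $s\ge1$, and

$$
V^{-q}\Delta(E_j,z)\to\prod_{k=0}^{q-1}\left[s-\sin^{-2m}\pi(z+k/q)\right].
$$

This limit equals $s^q$ at $i\infty$. For $m\ge2$ it vanishes at the nonreal solutions of $\sin^{-2}\pi z=s^{1/m}e^{2\pi i/m}$. It is therefore nonconstant, which proves the claim.

It follows that $|\Delta(E_j,x)|>2$ at some $x\in(0,1/q)$. Move $E$ slightly to the side of $E_j$ on which $g_m(E)$ has the opposite sign to $\Delta(E_j,x)$. Closer to the pole, the $g_m$ term dominates. So there are an energy interval $I$, arbitrarily near $E_j$, and points $0<x_1<x_2<1/q$ such that

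$$
|\Delta(E,x_1)|>2,\qquad|\Delta(E,x_2)|>2,\qquad\Delta(E,x_1)\Delta(E,x_2)<0\qquad(E\in I). \tag{21}
$$

We take $I$ closed and of positive length.

**Step 2: nearby spectra almost fill $I$.** Take $p'/q'$ with $qp'-pq'=1$ and $q'$ large. In this step and the next, constants are independent of $q'$.

At frequency $p'/q'$, advancing $q$ sites shifts the phase by $1/q'$. Near $x_1$ and $x_2$, the matrices $T_q$ retain the stable and unstable cones provided by Eq. (21). Choose a continuous unit vector field $u$ in the unstable cone near $x_1$, and a field $w$ in the stable cone near $x_2$, such that

$$
T_q(x)u(x)=\lambda_u(x)\,u(x+1/q'),\qquad T_q(x)w(x)=\lambda_w(x)\,w(x+1/q').
$$

They are constructed on one interval of length $1/q'$ and then propagated forward and backward, respectively. By Eq. (21), $\lambda_u$ and $\lambda_w$ have opposite signs.

Put $L=\lfloor q'(x_2-x_1)\rfloor$ and $F(x)=\det[T_{Lq}(x)u(x),\,w(x+L/q')]$. Since $\det T_q=1$,

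$$
F(x)=\lambda_u(x)\,\lambda_w(x+L/q')\,F(x+1/q').
$$

Thus $F$ changes sign and has a zero in $[x_1,x_1+1/q']$. At that phase there is a solution that decays exponentially over $cq'$ sites, both to the left of $0$ and to the right of $Lq$. Truncating it gives

$$
\mathrm{dist}(E,\Sigma_{p'/q'})\le Ce^{-cq'}\qquad(E\in I).
$$

The set $\Sigma_{p'/q'}$ is a union of at most $q'$ intervals. It therefore covers all of $I$ except a set of measure $O(q'e^{-cq'})$.

**Step 3: a stable positive LE.** Let $g'_m$ be the leading coefficient in Eq. (20) at frequency $p'/q'$. The distribution of its zeros tends to $N_{p/q}$. By the Thouless formula, $\int\ln|E-E'|\,dN_{p/q}(E')$ is the phase average of the periodic LE. By Eq. (21), it has a positive lower bound on $I$.

Cut the logarithm off from above at a large constant. The resulting potentials of the zero distributions converge in $L^1(I)$. It follows that $|g'_m|\ge e^{cq'}$ on at least half of $I$ for large $q'$. By Step 2, this holds at some $E_0\in I\cap\Sigma_{p'/q'}$.

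At $E_0$, the trace is a polynomial of degree $m$ in $\sin^{-2}\pi q'z$. The lines $\mathrm{Im}\,z=k/q'$, for $k=1,\dots,m+1$, map to $m+1$ fixed disjoint closed curves in this variable. One curve stays a fixed distance from all $m$ roots. On the corresponding line the trace has modulus at least $c|g'_m(E_0)|>2$, so the transfer matrices are uniformly hyperbolic.

Uniform hyperbolicity persists for $(\alpha,E)$ near $(p'/q',E_0)$. By Eq. (2), $\gamma(E,0)>0$ there whenever $\alpha$ is irrational. By weak continuity of $N_\alpha$, this neighborhood of $E_0$ meets $\Sigma_\alpha$ when $\alpha$ is close enough to $p'/q'$.

**Step 4: genericity.** For an open interval $J$ with rational endpoints, the set $O_J=\{\alpha:N_\alpha(J)>0\}$ is open. By Step 1, every subinterval of $O_J$ contains a rational frequency with some $E_j\in J$. Steps 2 and 3 then give a smaller open interval whose irrational frequencies all have a bound energy in $J$.

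These smaller intervals, together with the complement of $\overline{O_J}$, form an open dense set. Intersecting over all $J$ and removing the rationals proves the theorem. ∎

## IV. Non-Hermitian effect on the higher-order wells

We now take $h>0$, so that the potential is bounded and complex. An energy lies outside the spectrum exactly when the transfer matrices are uniformly hyperbolic [15,16]. By Ref. [8], this is equivalent to $\gamma$ being positive and locally affine in $h$. At such energies $\gamma$ is harmonic in $E$.

Let $h_*(E)$ be the least $h\ge0$ with $\gamma(E,h)=G(E)$. The slopes in Eq. (2) give

$$
\frac{\gamma(E,0)}{2\pi m}\le h_*(E)\le\frac{\gamma(E,0)}{2\pi},\qquad E\in[-2,2]. \tag{22}
$$

Let $h_1$ and $h_2$ be the infimum and supremum of $h_*$ over the window.

**Theorem 3.** *For every $m\ge1$, all unbound energies are real and lie in $[-2,2]$. Moreover:*

1. *For $0<h<h_1$, all spectral energies are bound.*
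2. *For $h_1<h<h_2$, bound and unbound energies coexist.*
3. *For $h>h_2$, the spectrum is $[-2,2]$ and is entirely unbound.*

*Under the hypotheses of Theorem 1,*

$$
h_1\asymp|V|^{1/(2m-1)},\qquad h_2\asymp|V|^{1/(2m+1)}, \tag{23}
$$

*with constants depending only on $A$ and $m$. All three phases therefore occur at weak coupling.*

*Proof.* The first assertion and case 1 follow from Eq. (2) and the definition of $h_1$.

For the other cases, consider $f(E)=\gamma(E,h)-G(E)$. It is nonnegative, upper semicontinuous, and subharmonic off $[-2,2]$. It tends to zero at infinity because the potential is bounded.

If $h>h_2$, then $f=0$ on the window, and the maximum principle gives $f\equiv0$. The same holds for nearby $h$. Off the window, $\gamma$ is therefore positive and locally constant in $h$, while on the window it vanishes. This proves case 3.

If $h_1<h<h_2$, then $\gamma(E,h)=0$ at some energy in the window. That energy belongs to the spectrum and is unbound. At some other energy in the window, $\gamma(E,h)>0$.

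Suppose that the spectrum were contained in the window. Then $f$ would be harmonic off the window, including at infinity, and the minimum principle would give $f=0$ there. The subharmonic functions $\gamma(\cdot,h)$ and $G$ would agree almost everywhere, and hence everywhere. This is a contradiction. So the spectrum contains a point off the window, which is bound by Eq. (2). This proves case 2.

Finally, Eqs. (4) and (22) give $h_*(E)\asymp1/\xi(E)$. Equation (5) and the table in Sec. II then give Eq. (23). ∎

The sequence of phases resembles that of the non-Hermitian Maryland model [17]. It differs from the case $m=1$, where the Hermitian unbound states give $h_1=0$.

For $m=1$, Eq. (2) allows only two slopes, so

$$
\gamma(E,h)=\max\{G(E),\ \gamma(E,0)-2\pi h\}.
$$

The formula of Ref. [7] is the first branch. If a real energy in the window has positive LE, it lies on the second branch, where $\gamma$ is locally affine in $h$. It is therefore outside the spectrum. On the infinite lattice, every bound energy whose real part lies in the window must thus be nonreal. The two kinds of states overlap only after projection onto the real axis, which accounts for the irregular coexistence observed in Ref. [7].

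## V. Summary

Deepening the wells does eliminate unbound states when it increases the order of their poles. For frequencies of bounded type and $m\ge m_0$, the potential $V\sec^{2m}$ has a positive LE at every energy and every nonzero coupling. Equations (3) and (4) give the localization length throughout the former unbound window. The mechanism is that scattering paths weighted by high powers cannot cancel on every line of complex phases. Gain and loss restore unbound states in two stages, with the thresholds of Eq. (23).

The constant $m_0$ comes from a compactness argument, and we have not estimated it. For $2\le m<m_0$, Theorem 2 excludes a purely unbound window at generic parameters. Whether such a window exists for these $m$ at the golden-mean frequency remains open.

## References

[1] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989).

[2] D. R. Grempel, S. Fishman, and R. E. Prange, Phys. Rev. Lett. **49**, 833 (1982).

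[3] T. Liu, X. Xia, S. Longhi, and L. Sanchez-Palencia, SciPost Phys. **12**, 027 (2022).

[4] Y.-C. Zhang and Y.-Y. Zhang, arXiv:2205.12340.

[5] X.-C. Zhou, Y. Wang, T.-F. J. Poon, Q. Zhou, and X.-J. Liu, Phys. Rev. Lett. **131**, 176401 (2023).

[6] T. Liu and X. Xia, Ann. Phys. (Berlin) **535**, 2200424 (2023).

[7] S. Cheng, T. Liu, and Gao Xianlong, arXiv:2604.21281.

[8] A. Avila, Acta Math. **215**, 1 (2015).

[9] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[10] M. Kumar, I. M. Khaymovich, and A. Sharma, arXiv:2603.12362.

[11] A. Osborne, R. Samajdar, and A. A. Houck, arXiv:2611.31384.

[12] E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).

[13] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (American Mathematical Society, Providence, 1964), Chap. I, Theorem 11.

[14] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[15] R. A. Johnson, J. Differential Equations **61**, 54 (1986).

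[16] Y. Liu, Q. Zhou, and S. Chen, arXiv:2009.07605.

[17] S. Longhi, arXiv:2106.00230.
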